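\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title[The Bernstein region for metrics of Cheeger-Gromoll type]
{The Exact Bernstein Region for Metrics of Cheeger-Gromoll Type, and Harmonic Vector Fields on the Two-Sphere}
\author{Claude}
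\date{Autonomous unpublished manuscript}
\keywords{$(p,q)$-harmonic section, Cheeger-Gromoll metric, $q$-Riemannian section, Bernstein region, metric uniqueness, maximum principle}
\subjclass{53C43 (53C07, 53C24, 58E20)}

\begin{document}

\begin{abstract}
We determine the metrics $h_{p,q}$ of Cheeger-Gromoll type for which a Riemannian vector bundle over a compact manifold can have a harmonic section $\s$ of non-constant length. Necessarily $p>1$ and $p+q>1$, and $L=\max|\s|$ satisfies $(p-1)L^2>1$ and $qL^2\ge-1$. Every such triple $(p,q,L)$ is realised by a vector field on each sphere $S^n$, $n\ge2$, with a suitable real-analytic metric. A section of non-constant length is harmonic for at most two pairs $(p,q)$, and for at most one if twice the Euler class is non-zero; both bounds are attained. Finally, the round $2$-sphere has no non-trivial $(p,q)$-harmonic vector field, for any $(p,q)$.
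\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide exactly which metrics of Cheeger-Gromoll type escape the rigidity of the Sasaki metric over a compact base. Throughout, $(M,g)$ is a compact connected Riemannian $n$-manifold without boundary, $\E\to M$ is a vector bundle with a fibre metric and a compatible connection $\nabla$, and $\s$ is a smooth section, with $F=\frac12|\s|^2$. Whenever the Euler class $\chi(\E)$ is mentioned, $\E$ is assumed to be oriented.

Benyounes, Loubeau and Wood \cite{BLW1} introduced a family $h_{p,q}$ ($p,q\in\mathbb R$) of metrics on $\E$, in which $h_{0,0}$ is the Sasaki metric and $h_{1,1}$ the Cheeger-Gromoll metric. The corresponding vertical energy is:
\[
E^v_{p,q}(\s)=\frac12\int_M\frac{|\nabla\s|^2+q\,|\nabla F|^2}{(1+|\s|^2)^p}\,\vol(g),
\]
and its critical points are the \emph{$(p,q)$-harmonic sections}. When $q<0$ the tensor $h_{p,q}$ changes signature at distance $1/\sqrt{-q}$ from the zero section, and $\s$ is called \emph{$q$-Riemannian} if $q|\s|^2\ge-1$ everywhere. Sections of constant length are dealt with completely by \cite[Theorem A]{BLW1}. For sections of non-constant length, which include all non-trivial sections when $\chi(\E)\ne0$, earlier work falls under four headings.

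\smallskip\noindent
(1) \textbf{Restrictions on $(p,q)$.} By \cite[Theorem B and Corollary 4.9]{BLW1}, if $-4\le p\le1$, or if $p>1$ and $\|\s\|_\infty\le1/\sqrt{p-1}$, then $q$ lies below an explicit piecewise linear function of $p$. The range $p<-4$ was left open there. Rigidity for $p\le1$, $q\ge0$ is stated in \cite[\S2]{BLW2}, and sufficient conditions for rigidity of more general positive definite metrics are given in \cite[\S3]{BLT}. As pointed out in \cite[\S1]{BLW3}, the theorem of \cite{BLW1} gives no lower bound for $q$ and does not show that $\s$ is $q$-Riemannian, although the compact examples found in \cite{BLW3} suggest both.

\smallskip\noindent
(2) \textbf{Uniqueness of $(p,q)$.} For a given $\s$, each $p$ admits at most one $q$ \cite[Theorem 4.8]{BLW1}. This allows a whole curve of parameters, whereas the authors of \cite{BLW1} expected a single pair in general. Vector fields with two pairs exist on (non-compact) hyperbolic space \cite{BLW3}.

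\smallskip\noindent
(3) \textbf{Existence.} Conformal gradient, Killing and quadratic gradient fields on round spheres give examples for countably many $(p,q)$ \cite{BLW1,BLW2,BLW3}. Friswell \cite{F} used warped products to obtain an example on a $2$-sphere with a singular rotationally symmetric metric.

\smallskip\noindent
(4) \textbf{The round $2$-sphere.} Here conformal fields and quadratic gradient fields have been excluded \cite{BLW2,BLW3}. So have vector fields which are harmonic \emph{maps} into $TS^2$ \cite[\S3]{BLT}, but that argument uses the horizontal part of the tension field, which need not vanish for a harmonic section. Examples do exist for certain $g$-natural metrics outside the family $h_{p,q}$ \cite{ACP}.

\medskip
Our first result settles the questions in (1).

\begin{main}\label{A}
Let $\s$ be a $(p,q)$-harmonic section of non-constant length. Then:
\[
p>1,\qquad p+q>1,\qquad \min_M|\s|<\frac1{\sqrt{p-1}}<\max_M|\s|,
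\]
and $\s$ is $q$-Riemannian.
\end{main}

In particular, in each of the four cases of \cite[Theorem B]{BLW1} there is no such section for any $q$ at all, and the same holds when $p<-4$. The uniqueness clause of that theorem can be strengthened as follows.

\begin{main}\label{B}
A section of non-constant length is $(p,q)$-harmonic for at most two pairs $(p,q)$. If $2\chi(\E)\ne0$, then a non-trivial section is $(p,q)$-harmonic for at most one pair.
\end{main}

The second statement covers vector fields on oriented manifolds of non-zero Euler characteristic. Example \ref{two} has two pairs, and an Euler class of order two. Next, the restrictions which Theorem \ref{A} places on $p$, $q$ and $\|\s\|_\infty$ are the only ones.

\begin{main}\label{C}
Let $n\ge2$, and let $p,q\in\mathbb R$ and $L>0$ satisfy $(p-1)L^2>1$ and $qL^2\ge-1$. Then there is a real-analytic Riemannian metric on $S^n$ admitting a $(p,q)$-harmonic vector field $\s$ with exactly two zeros and $\|\s\|_\infty=L$.
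\end{main}

Such an $L$ exists precisely when $p>1$ and $p+q>1$. Taking $n$ even, it follows that the \emph{Bernstein region} for bundles of non-zero Euler class, that is, the set of $(p,q)$ for which all $(p,q)$-harmonic sections of all such bundles over compact manifolds are trivial, is exactly:
\[
\{(p,q):p\le1\}\,\cup\,\{(p,q):p+q\le1\}.
\]
In dimension two the freedom to choose the metric in Theorem \ref{C} is essential.

\begin{main}\label{D}
If $S^2$ has a metric of non-negative Gauss curvature, for instance the round metric, then for all $(p,q)$ every $(p,q)$-harmonic vector field on $S^2$ vanishes identically.
\end{main}

Together with \cite[Theorem 5.2]{BLW1}, this shows that the round sphere $S^n$, $n\ge2$, has a non-trivial $(p,q)$-harmonic vector field for some $(p,q)$ if and only if $n\ge3$.

After some preliminaries in \S2, we find in \S3 a function $\mu$ of $|\s|$ whose Laplacian factorises. Applying the maximum principle to a function composed with a harmonic map is a classical device \cite{G}. What is special here is the change of signature, which is handled by Hopf's boundary point lemma. Theorems \ref{A} and \ref{B} are proved in \S4, and Theorems \ref{C} and \ref{D} in \S5. For Theorem \ref{C} we use a warped product, as in \cite{F}, prescribing the length of the field and solving for the metric. For Theorem \ref{D} we compare $\mu$ with the potential of the Noether current of fibre rotations; such potentials are familiar from the theory of harmonic maps of surfaces \cite{H}.

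\section{The $(p,q)$-Harmonic Section Equations}

We use the sign convention $\Delta=-\Div\nabla$, and abbreviate:
\[
t=|\s|^2=2F,\qquad W=1+t,\qquad P=1+(1-p)t,\qquad Q=1+qt,\qquad\delta=p+q-1.
\]
We regard $W,P,Q$ both as functions on $M$ and as affine functions of a variable $t$. Note that:
\begin{equation}\label{PQ}
P+pt=W,\qquad Q-P=\delta t.
\end{equation}
Put $t_0=\min_Mt$ and $t_1=\max_Mt$, and let $Z$ be the zero set of $\s$. The letter $C$ denotes positive constants which may change from line to line.

By \cite[Theorem 3.6]{BLW1}, $\s$ is $(p,q)$-harmonic if and only if $\tau(\s)=0$, where:
\begin{equation}\label{EL}
\tau(\s)=W\,\nabla^*\nabla\s+2p\,\nabla_{\nabla F}\s-\bigl(p|\nabla\s|^2-pq|\nabla F|^2-qW\Delta F\bigr)\s.
\end{equation}
Since $\la\nabla^*\nabla\s,\s\ra=|\nabla\s|^2+\Delta F$, every section satisfies the identity \cite[(4-2)]{BLW1}:
\begin{equation}\label{rad}
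\la\tau(\s),\s\ra=P\,|\nabla\s|^2+QW\Delta F+p(1+Q)|\nabla F|^2.
\end{equation}
On $M\smallsetminus Z$ we write $u=\s/|\s|$. Since $\la\nabla u,u\ra=0$, we have:
\begin{equation}\label{polar}
|\nabla\s|^2=\frac{|\nabla F|^2}{t}+t\,|\nabla u|^2,
\qquad
|\nabla\s|^2+q|\nabla F|^2=\frac Qt\,|\nabla F|^2+t\,|\nabla u|^2.
\end{equation}

We shall use four standard facts. In the first two, $\LL v=-\Delta v+g(V,\nabla v)$, where $V$ is a locally bounded vector field, not necessarily continuous.

\smallskip\noindent
\emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. A $C^2$ function $v$ with $\LL v\ge0$ on a connected open set is constant if it attains its maximum there.

\smallskip\noindent
\emph{Boundary point lemma} \cite[Lemma 3.4]{GT}. Let $U$ be a small open geodesic ball on which $V$ is bounded, and let $v\in C^2(U)\cap C^1(\overline U)$ satisfy $v>0$ and $\LL v\le0$ in $U$. If $v(x)=0$ at $x\in\partial U$, then $\nabla v(x)\ne0$.

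\smallskip\noindent
\emph{Unique continuation} \cite{A}. A section with $|\nabla^*\nabla\s|\le C(|\s|+|\nabla\s|)$ which vanishes to infinite order at a point is trivial.

\smallskip\noindent
\emph{Removable singularities} \cite[Chapters 2 and 7]{HKM}. A compact set covered by countably many submanifolds of codimension two has zero capacity, and bounded harmonic functions extend harmonically across it.

\smallskip
The next lemma controls a $q$-Riemannian section at the points where $h_{p,q}$ degenerates.

\begin{lemma}\label{reg}
Suppose $Q\ge0$ on $M$, and let $X=\sqrt Q\,\nabla F$.

\noindent{\rm(i)} We have $|\nabla F|^2\le CQ$. The field $X$ is $C^1$, and $X$ and $\nabla X$ vanish where $Q=0$.

\noindent{\rm(ii)} If $\Div(X/t)=0$ wherever $tQ>0$, then $\s$ has constant length.
\end{lemma}

\begin{proof}
(i) This is trivial if $q=0$. Otherwise, Taylor's theorem along geodesics gives $0\le Q-s|\nabla Q|+Cs^2$ for all $s\in\mathbb R$, whence Glaeser's inequality $|\nabla Q|^2\le4CQ$. Since $\nabla Q=2q\nabla F$, the first assertion follows. Thus $|X|\le CQ$. As $Q$ vanishes to at least second order at its zeros, $X$ is differentiable there with $\nabla X=0$. Elsewhere:
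\[
\nabla X=\sqrt Q\;\nabla(\nabla F)+q\,Q^{-1/2}\,dF\otimes\nabla F=O(\sqrt Q\,),
\]
so $\nabla X$ is continuous.

(ii) We may assume $t_1>0$. On $M\smallsetminus Z$ the function $v=\frac12\int_{t_1}^ts^{-1}\sqrt{1+qs}\,ds$ has gradient $X/t$. By (i) it is $C^2$, and harmonic at the zeros of $Q$ as well as elsewhere. It attains its maximum exactly on the closed set $\{t=t_1\}$, which is therefore open, and so equals $M$.
\end{proof}

We also need a well known property of zero sets of solutions of elliptic equations (cf.\ \cite{CF}), whose proof we include for completeness.

\begin{lemma}\label{sing}
If $\s$ is a non-trivial $(p,q)$-harmonic section, then the compact set $S=\{x\in Z:\nabla\s(x)=0\}$ is covered by countably many submanifolds of codimension two. (It is empty if $n=1$.)
\end{lemma}

\begin{proof}
By \eqref{EL} we have $|\nabla^*\nabla\s|\le C(|\s|+|\nabla\s|)$, so each $x\in S$ is a zero of finite order $d\ge2$. Let $\s^a$ be the components of $\s$ in a local frame, and use normal coordinates at $x$. The same inequality shows that the Taylor polynomials of degree $d$ of the $\s^a$ are Euclidean harmonic. Hence for some $a$, and some multi-index $I$ of length $d-2$, the Hessian of $\partial^I\s^a$ at $x$ is non-zero and trace-free, and so has rank at least two. Thus two of the functions $\partial_i\partial^I\s^a$ have independent differentials at $x$. Both vanish at every zero of order $d$, so near $x$ these zeros lie in a submanifold of codimension two. For each $d$, countably many such neighbourhoods cover all zeros of order $d$.
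\end{proof}

\section{Two Laplacian Formulae}

Define $\mu\colon M\to\mathbb R$ by:
\[
\mu=\frac12\int_0^t\frac{|1+qs|^{1/2}}{(1+s)^p}\,ds,
\qquad\text{so that}\qquad
\nabla\mu=W^{-p}|Q|^{1/2}\,\nabla F.
\]
Then $\mu$ is a strictly increasing function of $t$. It is $C^1$ on $M$ and smooth where $Q\ne0$, and $\nabla\mu=0$ where $Q=0$. From now on $\LL$ denotes the following operator on $M\smallsetminus Z$:
\[
\LL v=-\Delta v-\frac{P}{tW}\,g(\nabla F,\nabla v).
\]
Its coefficients are smooth across the zeros of $Q$.

\begin{lemma}\label{mu}
Let $\s$ be $(p,q)$-harmonic, and let $\varepsilon$ be the sign of $Q$. Where $Q\ne0$:
\begin{equation}\label{lapmu}
-\Delta\mu=\varepsilon\,W^{-p-1}|Q|^{-1/2}\,P\,\bigl(|\nabla\s|^2+q|\nabla F|^2\bigr),
\end{equation}
and where $tQ\neq0$:
\begin{equation}\label{Lmu}
\LL\mu=\varepsilon\,W^{-p-1}|Q|^{-1/2}\,P\,t\,|\nabla u|^2.
\end{equation}
\end{lemma}

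\begin{proof}
Since $\nabla W=2\nabla F$ and $\nabla Q=2q\nabla F$:
\begin{align*}
\varepsilon\,W^{p+1}|Q|^{1/2}\Div\nabla\mu
&=-QW\Delta F+(qW-2pQ)|\nabla F|^2\\
&=P|\nabla\s|^2+\bigl(p(1-Q)+qW\bigr)|\nabla F|^2,\quad\text{by \eqref{rad}.}
\end{align*}
Now $p(1-Q)+qW=q(W-pt)=qP$, which gives \eqref{lapmu}. Substitute \eqref{polar} into \eqref{lapmu}. The term in $|\nabla F|^2$ is then $Pt^{-1}W^{-p-1}|Q|^{1/2}|\nabla F|^2=P(tW)^{-1}g(\nabla F,\nabla\mu)$, and \eqref{Lmu} follows.
\end{proof}

For the second formula, let $M$ be $S^2$ with any metric, and let $\E$ have rank two. Orient $M$ and $\E$, and let $J$ be the rotation of the fibres through $\pi/2$, which is parallel. Let $(E_1,E_2)$ be a positive local orthonormal tangent frame, and write $\nabla_i=\nabla_{E_i}$. With the convention $R(E_1,E_2)=[\nabla_1,\nabla_2]-\nabla_{[E_1,E_2]}$, define the \emph{curvature function} $K$ of $\E$ by $R(E_1,E_2)=-KJ$. When $\E=TM$ this is the Gauss curvature. Put $c_i=\la\nabla_i\s,J\s\ra$, and:
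\[
Y=c_2E_1-c_1E_2,\qquad D=\la J\nabla_1\s,\nabla_2\s\ra.
\]
Both $Y$ and $D$ are independent of the frame. From $t\,\nabla_i\s=(E_iF)\,\s+c_i\,J\s$ we obtain:
\begin{equation}\label{YD}
t\,|\nabla\s|^2=|\nabla F|^2+|Y|^2,\qquad tD=g(\nabla F,Y).
\end{equation}
Computing at a point where $\nabla E_i=0$ gives:
\begin{equation}\label{divY}
\Div Y=E_1c_2-E_2c_1=\la R(E_1,E_2)\s,J\s\ra+2D=2D-Kt.
\end{equation}

\begin{lemma}\label{psi}
If $\s$ is a $(p,q)$-harmonic section of a rank two bundle over $S^2$, then there is a smooth function $\psi$ with $\nabla\psi=W^{-p}Y$, and:
\begin{equation}\label{lappsi}
-\Delta\psi=2W^{-p-1}PD-KtW^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
Since $J$ is parallel and skew-symmetric:
\begin{align*}
\Div\bigl(W^{-p}(c_1E_1+c_2E_2)\bigr)
&=-W^{-p}\la\nabla^*\nabla\s,J\s\ra-2pW^{-p-1}\la\nabla_{\nabla F}\s,J\s\ra\\
&=-W^{-p-1}\la\tau(\s),J\s\ra=0.
\end{align*}
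Equivalently, the $1$-form dual to $W^{-p}Y$ is closed. On $S^2$ it is therefore exact. By \eqref{YD} and \eqref{divY}:
\[
\Div(W^{-p}Y)=W^{-p}(2D-Kt)-2pW^{-p-1}tD,
\]
which is \eqref{lappsi}, because $W-pt=P$.
\end{proof}

\section{Main Theorems}

We begin with Theorem \ref{A}, in the notation of \S2.

\begin{theorem}\label{region}
If $\s$ is $(p,q)$-harmonic and $t_0<t_1$, then:
\[
P(t_1)<0\le Q(t_1)\qquad\text{and}\qquad P(t_0)>0.
\]
Consequently $p>1$, $\delta>0$, $t_0<1/(p-1)<t_1$, and $Q>0$ on $[0,t_1)$.
\end{theorem}

\begin{proof}
We first observe that each of the following situations is impossible:

\smallskip
(a) $Q\ne0$ and $PQ\ge0$ on a neighbourhood of $\{t=t_1\}$;

(b) $t_0>0$, and $Q\ne0$ and $PQ\le0$ on a neighbourhood of $\{t=t_0\}$.

\smallskip\noindent
In case (a), \eqref{Lmu} gives $\LL\mu\ge0$ near $\{t=t_1\}$, the set where $\mu$ attains its maximum. By the strong maximum principle this closed set is open, so it equals $M$, contrary to $t_0<t_1$. In case (b) the same argument applies to $-\mu$.

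Suppose now that $P(t_1)\ge0$. Since $P$ is affine with $P(0)=1$, we have $P>0$ on $[0,t_1)$. There are three cases.

\smallskip\noindent
(i) \emph{$Q>0$ on $M$.} Then $|\nabla\s|^2+q|\nabla F|^2\ge0$, by \eqref{polar} off $Z$, and because $\nabla F=0$ on $Z$. By \eqref{lapmu}, $-\Delta\mu\ge0$ on $M$. Hence $\mu$ is constant, a contradiction.

\smallskip\noindent
(ii) \emph{$Q<0$ on $M$.} Then $t_0>0$ and we are in situation (b).

\smallskip\noindent
(iii) \emph{The set $M_0=\{Q=0\}$ is non-empty.} On $M_0$ we have $t=-1/q>0$, so $M_0\neq M$, and $\mu$ has a constant value $\mu_0$ there. Choose $x\notin M_0$ close to $M_0$, and let $U$ be the open geodesic ball with centre $x$ and radius $\operatorname{dist}(x,M_0)$. If this radius is small enough then $\partial U$ is smooth and $t>0$ on $\overline U$, so $\LL$ has bounded coefficients on $U$. The sign $\varepsilon$ of $Q$ is constant on $U$. Since $q<0$, the function $v=\varepsilon(\mu_0-\mu)$ is positive on $U$, and by \eqref{Lmu}:
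\[
\LL v=-W^{-p-1}|Q|^{-1/2}\,P\,t\,|\nabla u|^2\le0.
\]
But $\partial U$ meets $M_0$, where both $v$ and $\nabla v$ vanish. This contradicts the boundary point lemma.

\smallskip
Therefore $P(t_1)<0$, so $p>1$ and $t_1>1/(p-1)$. If $Q(t_1)<0$ we are in situation (a). Hence $Q(t_1)\ge0$, and since $Q(0)=1$ it follows that $Q>0$ on $[0,t_1)$. By \eqref{PQ}, $\delta t_1=Q(t_1)-P(t_1)>0$. Finally, if $P(t_0)\le0$ then $t_0>0$, $Q(t_0)>0$, and $P\le0$ on $M$, which is situation (b).
\end{proof}

\begin{remark}
If $p\le1$ then $t$ is constant by Theorem \ref{region}, and $P>0$, so \eqref{rad} shows that $\s$ is parallel. For $p>1$ and any $q$, rescaled Hopf fields are non-parallel examples \cite[Example 4.2]{BLW1}. So if no condition is placed on the Euler class, the set of $(p,q)$ for which harmonic sections over a compact base must be parallel is exactly the half-plane $p\le1$.
\end{remark}

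Theorem \ref{B} is contained in the following more precise statement.

\begin{theorem}\label{unique}
Suppose $\s$ has non-constant length, and is harmonic for two distinct pairs $(p,q)$ and $(\tilde p,\tilde q)$. Then:

\noindent{\rm(a)} $\s$ has a zero, $p-q=\tilde p-\tilde q$, and $\|\s\|_\infty^2=2/(p-q-1)$;

\noindent{\rm(b)} $\s$ is not harmonic for any third pair;

\noindent{\rm(c)} $\E$ has a continuous line subbundle, and if $\E$ is oriented then $2\chi(\E)=0$.
\end{theorem}

\begin{proof}
Quantities belonging to the second pair carry a tilde. Theorem \ref{region} applies to both pairs. Define polynomials in $t$ by:
\[
\ell=\delta\tilde Q-\tilde\delta Q=(\delta-\tilde\delta)+(\delta\tilde q-\tilde\delta q)t,
\qquad
N=(p-\tilde p)Q\tilde Q-(q-\tilde q)W.
\]
Since $\delta,\tilde\delta>0$ and the pairs are distinct, $\ell$ is not the zero polynomial. Using \eqref{PQ}, $p=\delta+1-q$, and $(1-q)\tilde Q-(1-\tilde q)Q=(\tilde q-q)W$, we find:
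\[
P\tilde Q-\tilde PQ=-t\ell,\qquad p(1+Q)\tilde Q-\tilde p(1+\tilde Q)Q=\ell+N.
\]
So eliminating $\Delta F$ from the two equations given by \eqref{rad} yields:
\begin{equation}\label{elim}
t\ell\,|\nabla\s|^2=(\ell+N)|\nabla F|^2.
\end{equation}
Substituting back into \eqref{rad}, we have wherever $t\ell Q\ne0$:
\begin{equation}\label{eta}
\Delta F=-\eta(t)|\nabla F|^2,\qquad\text{where}\quad
\eta=\frac{P(\ell+N)}{t\ell QW}+\frac{p(1+Q)}{QW}.
\end{equation}
On any interval of positive $t$ where $\ell Q\ne0$, choose $\Phi$ with $\Phi'>0$ and $2\Phi''+\eta\Phi'=0$. On the corresponding open subset of $M$:
\begin{equation}\label{Phi}
\Delta\bigl(\Phi(t)\bigr)=2\Phi'\Delta F-4\Phi''|\nabla F|^2=0.
\end{equation}

(a) By \eqref{Phi} and the strong maximum principle, $t\ell Q$ vanishes at both $t_0$ and $t_1$. By symmetry so does $t\ell\tilde Q$. Since $Q=\tilde Q=0$ implies $\ell=0$, it follows that $\ell(t_1)=0$. As $\ell$ is affine and non-zero, $\ell(t_0)\ne0$. Also $Q(t_0)>0$, and so $t_0=0$. Thus $Z$ is non-empty and $\delta\ne\tilde\delta$. Interchanging the pairs if necessary, we may assume:
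\[
\delta>\tilde\delta,\qquad \ell=(\delta-\tilde\delta)(1-t/t_1).
\]
The equation $\ell(t_1)=0$ reads $\tilde\delta(q-\tilde q)t_1=(\delta-\tilde\delta)\tilde Q(t_1)$, and hence $q\ge\tilde q$.

If $q=\tilde q$ then $N=\ell Q$, so $\eta=(1+Q)/(tQ)$ by \eqref{PQ}. Then wherever $tQ>0$ we have $\ell=(\delta-\tilde\delta)Q\neq0$, and:
\[
\Div\Bigl(\frac{\sqrt Q}t\,\nabla F\Bigr)=\frac{\sqrt Q}t\Bigl(\eta+\frac qQ-\frac2t\Bigr)|\nabla F|^2=0,
\]
which contradicts Lemma \ref{reg}\,(ii). Therefore $q>\tilde q$, and:
\[
m:=\frac{\ell(0)+N(0)}{\ell(0)}=2-\frac{2(q-\tilde q)}{\delta-\tilde\delta}<2.
\]
Now take $\Phi$ on the interval $(0,t_1)$. Since $\eta-m/t$ is smooth on $[0,t_1)$, the derivative $\Phi'$ is $t^{-m/2}$ times a positive smooth function on $[0,t_1)$. This is integrable at $0$, so we may arrange $\Phi(0)=0$. Then $v=\Phi(t)$ is continuous on the open set $\{t<t_1\}$, vanishes on $Z$, and is positive and harmonic off $Z$. If $Z=S$, then by Lemma \ref{sing} and removability of singularities $v$ is harmonic across $Z$. It attains its minimum on $Z$, which is then open, a contradiction.

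Hence there is a zero $x$ at which $H=\nabla\s(x)\colon T_xM\to\E_x$ is non-zero. The second order terms of \eqref{elim} along the geodesic with initial velocity $\xi\in T_xM$ give:
\[
|H|^2\,|H\xi|^2=m\,|H^*H\xi|^2.
\]
So every non-zero eigenvalue $\lambda$ of $H^*H$ satisfies $|H|^2=m\lambda$. These eigenvalues sum to $|H|^2$, and therefore $m=\rank H$. Since $m<2$, we conclude that $m=1$. This means:
\[
p-\tilde p=q-\tilde q=:\kappa>0.
\]
Then $\ell=\kappa\bigl(2-(p-q-1)t\bigr)$, and $\ell(t_1)=0$ completes the proof of (a).

\smallskip
(b) We now have $\ell=2\kappa(1-t/t_1)$ and $N=\kappa t(q+\tilde q-1+q\tilde qt)$. By \eqref{polar}, on $M\smallsetminus Z$ equation \eqref{elim} becomes:
\begin{equation}\label{gradu}
2(1-t/t_1)\,|\nabla u|^2=(q+\tilde q-1+q\tilde qt)\,\frac{|\nabla F|^2}t.
\end{equation}
This is symmetric in the two pairs. If $\s$ is harmonic for $(\hat p,\hat q)\ne(p,q)$, then \eqref{gradu} also holds with $\hat q$ in place of $\tilde q$. Subtraction gives $(\tilde q-\hat q)\,Q\,|\nabla F|^2=0$. Since $\nabla F\ne0$ at some point where $0<t<t_1$, we get $\hat q=\tilde q$, and then $\hat p=\tilde p$ by (a).

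\smallskip
(c) Since $|\nabla F|^2/t\le|\nabla\s|^2$, equation \eqref{gradu} shows that $\nabla u$ is bounded near $Z$, and hence on $M\smallsetminus Z$. So the orthogonal projection $\Pi=u\otimes u$ has bounded covariant derivative on $M\smallsetminus Z$.

Let $x\in Z\smallsetminus S$. In a local orthonormal frame of $\E$, some component of $\s$, say $\s^1$, has $d\s^1(x)\ne0$. The differential of $u^1=\s^1/\sqrt t$ is bounded near $x$. At a point where $\s^1=0$ and $t>0$ it equals $d\s^1/\sqrt t$, so there are no such points close to $x$. Thus near $x$ the section $\s$ vanishes on the hypersurface $\{\s^1=0\}$, and so $\s=\s^1\rho$ for a smooth section $\rho$ with $\rho^1=1$. Therefore $\Pi=\rho\otimes\rho/|\rho|^2$ extends smoothly across this hypersurface.

It follows that $\Pi$ extends smoothly to $M\smallsetminus S$, with bounded derivative. By Lemma \ref{sing}, in any chart almost every line parallel to a given coordinate axis misses $S$. So $\Pi$ has bounded weak derivatives on $M$, and extends to a Lipschitz field of rank one projections. Its image is a line subbundle. The unit vectors of this subbundle form a double cover $\varpi\colon\hat M\to M$, and $\varpi^*\E$ has a nowhere zero section. Hence $\varpi^*\chi(\E)=0$, and applying the transfer homomorphism gives $2\chi(\E)=0$.
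\end{proof}

\begin{example}\label{two}
Let $z$ be a Euclidean coordinate function on the unit sphere $S^3$, and give $M=S^3\times S^1\times S^1$ the metric:
\[
g=g_{S^3}+\tfrac16\,d\theta_1^2+(1+z^2)^{12}\,d\theta_2^2.
\]
Let $\E=M\times\mathbb C$ with the trivial connection, and let $\s=z\,e^{i\theta_1}$. Then $t=z^2$, $|\nabla z|^2=1-t$, and $\Delta z=3z-12z(1-t)/W$. It follows that:
\begin{gather*}
W\,\nabla^*\nabla\s=(21t-3)\s,\qquad\nabla_{\nabla F}\s=(1-t)\s,\qquad|\nabla\s|^2=1+5t,\\
|\nabla F|^2=t(1-t),\qquad W\Delta F=16t^2-9t-1.
\end{gather*}
Therefore by \eqref{EL}:
\[
\tau(\s)=\bigl((p-q-3)+(21-7p-9q+pq)\,t+q(16-p)\,t^2\bigr)\s,
\]
which vanishes for $(p,q)=(3,0)$ and for $(p,q)=(16,13)$.

All the data are invariant under the antipodal map of $S^3$, acting by $-1$ on the fibres. They descend to $\mathbb RP^3\times S^1\times S^1$, where the bundle becomes $\Lambda\oplus\Lambda$, with $\Lambda$ the tautological line bundle. Its Euler class reduces mod $2$ to $w_1(\Lambda)^2\ne0$. So in Theorem \ref{B} the hypothesis $2\chi(\E)\ne0$ cannot be weakened to $\chi(\E)\ne0$.
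\end{example}

\section{Vector Fields on Spheres}

Let $\theta\in[0,\pi]$ be the polar angle on the round sphere $(S^n,g_{S^n})$, $n\ge2$, and put $y=\cos^2\theta$. A prime now denotes $d/dy$. Given a constant $b>0$, and a real-analytic function $\alpha(y)$ on $[0,1]$ with $\alpha(1)=0$, define:
\begin{equation}\label{metric}
g=e^{2\alpha}d\theta^2+e^{2\beta}\sin^2\theta\;g_{S^{n-1}},
\qquad\text{where}\quad\beta=\tfrac12(1-b)(y-1).
\end{equation}
This is a real-analytic metric on all of $S^n$, because $\alpha(1)=\beta(1)$ and:
\[
g=e^{2\beta}g_{S^n}+\frac{e^{2\alpha}-e^{2\beta}}{1-y}\,(d\cos\theta)^2.
\]
For $L>0$ and $k\in\{1,2\}$ define:
\begin{equation}\label{field}
\s=L\sqrt{1-y^k}\;e^{-\alpha}\,\partial_\theta=L\,(1+y)^{(k-1)/2}e^{-\alpha}\sin\theta\,\partial_\theta.
\end{equation}
This is a real-analytic vector field which vanishes only at the poles. It has $t=L^2(1-y^k)$, so $\|\s\|_\infty=L$. The following result therefore implies Theorem \ref{C}.

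\begin{theorem}\label{exist}
Suppose $(p-1)L^2>1$ and $qL^2\ge-1$. Let $k=2$ if $qL^2>-1$, and $k=1$ if $qL^2=-1$. Then $b$ and $\alpha$ can be chosen so that the vector field \eqref{field} is $(p,q)$-harmonic for the metric \eqref{metric}.
\end{theorem}

\begin{proof}
Both $g$ and $\s$ are $O(n)$-invariant, hence so is $\tau(\s)$. Away from the poles, the isotropy group $O(n-1)$ fixes only the multiples of $\partial_\theta$. It therefore suffices to arrange that $\la\tau(\s),\s\ra=0$.

The logarithmic $\theta$-derivative of the warping function $e^\beta\sin\theta$ is $B\cot\theta$, where $B=y+b(1-y)$. Hence the unit field $u=e^{-\alpha}\partial_\theta$ has $|\nabla u|^2=(n-1)e^{-2\alpha}B^2\cot^2\theta$, and:
\[
-e^{2\alpha}\Delta F=F_{\theta\theta}+\bigl((n-1)B\cot\theta-\alpha_\theta\bigr)F_\theta.
\]
Using $y_\theta^2=4y(1-y)$, $y_{\theta\theta}=2(1-2y)$, $y_\theta\cot\theta=-2y$, and \eqref{polar}, we obtain:
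\begin{align*}
e^{2\alpha}|\nabla F|^2&=y(1-y)\,t'^2,\\
e^{2\alpha}|\nabla\s|^2&=y\Bigl(\frac{(1-y)t'^2}{t}+\frac{(n-1)tB^2}{1-y}\Bigr),\\
-e^{2\alpha}\Delta F&=2y(1-y)(t''-\alpha't')+\bigl(1-2y-(n-1)yB\bigr)t'.
\end{align*}
So \eqref{rad} becomes:
\begin{equation}\label{ode}
e^{2\alpha}\la\tau(\s),\s\ra=2y(1-y)\,QW\,t'\,\alpha'+A(y),
\end{equation}
where:
\begin{align*}
A&=Py\Bigl(\frac{(1-y)t'^2}{t}+\frac{(n-1)tB^2}{1-y}\Bigr)+p(1+Q)\,y(1-y)\,t'^2\\
&\qquad-QW\Bigl(2y(1-y)t''+\bigl(1-2y-(n-1)yB\bigr)t'\Bigr).
\end{align*}
The function $A$ does not involve $\alpha$. It is rational with no poles in $[0,1]$, since $t/(1-y)=L^2(1+y)^{k-1}$.

If $k=2$ then $t'=-2L^2y$ and $Q>0$, whereas if $k=1$ then $t'=-L^2$ and $Q=y$. In both cases the coefficient of $\alpha'$ in \eqref{ode} is $y^2(1-y)$ times a polynomial with no zeros in $[0,1]$. It therefore remains to choose $b$ so that $A(1)=A(0)=A'(0)=0$.

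At $y=1$ we have $P=Q=W=B=1$ and $t/(1-y)=-t'=kL^2$. Hence for every $b$:
\[
A(1)=kL^2+(n-1)kL^2-nkL^2=0.
\]
Let $P_*,Q_*,W_*$ be the values of $P,Q,W$ at $t=L^2$, that is, at $y=0$. By hypothesis $P_*<0$. Expanding at $y=0$:
\[
A=\begin{cases}
L^2\bigl((n-1)P_*b^2+6\,Q_*W_*\bigr)y+O(y^2),&\text{if $k=2$,}\\[.5ex]
L^2\bigl((n-1)P_*b^2+P_*+pL^2+W_*\bigr)y+O(y^2),&\text{if $k=1$.}
\end{cases}
\]
Since $P_*+pL^2=W_*$, we take:
\begin{equation}\label{b}
b^2=-\frac{6\,Q_*W_*}{(n-1)P_*}\quad\text{if $k=2$,}\qquad\quad
b^2=-\frac{2\,W_*}{(n-1)P_*}\quad\text{if $k=1$;}
\end{equation}
in each case the right hand side is positive. Then:
\[
\alpha'=-\frac{A}{2y(1-y)\,QW\,t'},\qquad\alpha(1)=0,
\]
defines a real-analytic function on $[0,1]$, for which \eqref{ode} vanishes.
\end{proof}

\begin{remark}
If $n\ge3$, $(p,q)=(n+1,2-n)$ and $L^2=1/(n-2)$, then $k=1$ and \eqref{b} gives $b=1$. We recover the round metric and the conformal gradient field of \cite[Theorem 5.2]{BLW1}. Theorem \ref{exist} also applies to every positive definite $h_{p,q}$ with $p>1$, including the stereographic metric $h_{2,0}$.
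\end{remark}

We conclude with the $2$-sphere. Since a parallel vector field on $S^2$ is trivial, Theorem \ref{D} is the case $\E=TS^2$ of the following.

\begin{theorem}\label{sphere}
Let $\E$ be a rank two bundle over $(S^2,g)$ whose curvature function $K$ does not change sign. Then for all $(p,q)$, every $(p,q)$-harmonic section of $\E$ is parallel.
\end{theorem}

\begin{proof}
Reversing the orientation of $\E$ if necessary, we may assume $K\ge0$. Let $\s$ be non-trivial and $(p,q)$-harmonic, and let $\psi$ be as in Lemma \ref{psi}. If $t$ is constant then $D=0$ by \eqref{YD}, so $\Delta\psi\ge0$ by \eqref{lappsi}. Then $\psi$ is constant, $Y=0$, and $\nabla\s=0$ by \eqref{YD}.

Suppose that $t$ is not constant. By Theorem \ref{region}, $p>1$, $\delta>0$ and $Q\ge0$. Put $X=\sqrt Q\,\nabla F$ and $f=\mu-\psi$. By Lemma \ref{reg}\,(i), $f$ is $C^2$, with:
\[
\nabla f=W^{-p}(X-Y).
\]
Near the zeros of $Q$, if there are any, $P=Q-\delta t$ is bounded away from $0$. So \eqref{rad} and Lemma \ref{reg}\,(i) give $|\nabla\s|^2\le CQ$ there, and by compactness such a bound holds on all of $M$. Thus:
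\begin{equation}\label{small}
|\nabla\s|\le C\sqrt Q,\qquad|X-Y|\le C\sqrt Q.
\end{equation}
We claim that everywhere on $M$:
\begin{equation}\label{ineq}
-\Delta f+C\,|\nabla f|\ge KtW^{-p}\ge0.
\end{equation}

Where $Q=0$ we have $\Delta\mu=0$ by Lemma \ref{reg}\,(i), and $D=0$ by \eqref{small}, so \eqref{ineq} follows from \eqref{lappsi}. Where $Q>0$, subtracting \eqref{lappsi} from \eqref{lapmu} gives:
\[
-\Delta f=W^{-p-1}Q^{-1/2}PG+KtW^{-p},
\qquad G=|\nabla\s|^2+q|\nabla F|^2-2\sqrt Q\,D.
\]
By \eqref{YD} we may complete the square, in the manner of Bogomolny:
\[
tG=Q|\nabla F|^2+|Y|^2-2\sqrt Q\,g(\nabla F,Y)=|X-Y|^2.
\]
At a zero of $\s$ we have $G=|J\nabla_1\s-\nabla_2\s|^2$. So $G\ge0$, which proves \eqref{ineq} where $P\ge0$. Where $P<0$ we have $t>1/(p-1)$, and hence by \eqref{small}:
\[
Q^{-1/2}G\le(p-1)\,Q^{-1/2}|X-Y|^2\le C\,|X-Y|\le C\,|\nabla f|.
\]
This completes the proof of \eqref{ineq}.

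Now $C|\nabla f|=g(V,\nabla f)$, where $V$ is the bounded vector field equal to $C\nabla f/|\nabla f|$ if $\nabla f\ne0$, and zero otherwise. By \eqref{ineq} and the strong maximum principle, $f$ is constant. Therefore $X=Y$, and \eqref{ineq} forces $Kt=0$ identically. By \eqref{YD} and \eqref{divY}, on $M\smallsetminus Z$:
\[
\Div(X/t)=\Div(Y/t)=\frac{2D-Kt}{t}-\frac{2\,g(\nabla F,Y)}{t^2}=0.
\]
Lemma \ref{reg}\,(ii) now shows that $t$ is constant, a contradiction.
\end{proof}

\begin{remark}
By Theorem \ref{exist} with $n=2$, the curvature hypothesis in Theorems \ref{D} and \ref{sphere} cannot be dropped for any $(p,q)$ with $p>1$ and $p+q>1$. For all other $(p,q)$, the conclusion of Theorem \ref{D} holds for every metric on $S^2$, by Theorem \ref{A}.
\end{remark}

\end{document}
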